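\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\HF}{\widehat{HF}}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\CSz}{CSz}
\DeclareMathOperator{\cone}{cone}
\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Functoriality from unlinks]{Functoriality of strong Khovanov--Floer theories from unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saltz's theorem that conic strong Khovanov--Floer theories are functorial link invariants. Bending a tangle turns a map supported in a disk into an element of the complex of a closed diagram. For every Reidemeister move and every movie move, this diagram represents an unlink, where Khovanov homology determines the element. A single formula therefore constructs the Reidemeister maps and verifies all the movie moves.
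\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology is computed from the cube of resolutions of a link diagram \cite{Kh1}. A movie of a link cobordism induces a map of Khovanov complexes, and Jacobsson, Khovanov and Bar-Natan proved that its homotopy class depends only on the cobordism, up to sign \cite{Jac,Kh2,BN}.

Several other invariants are computed by deforming the same cube. Among them are the Lee--Bar-Natan theory \cite{BN}, Szab\'o's geometric homology \cite{Sz}, the Heegaard Floer homology of the branched double cover \cite{OS}, and singular instanton homology \cite{KM}. Baldwin, Hedden and Lobb axiomatized the resulting spectral sequences and proved that they are functorial \cite{BHL}. A map of spectral sequences does not determine a map on total homology, so Saltz introduced chain-level axioms \cite{Sal}. His main result is the following.

\begin{MainThm}\label{main}
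Let $\K$ be a conic strong Khovanov--Floer theory.
\begin{enumerate}
\item Diagrams related by Reidemeister moves have filtered homotopy equivalent complexes, up to the usual shift.
\item The handle and isotopy maps of $\K$ extend to filtered chain maps $\K(M)$ for all movies $M$. Movies of isotopic cobordisms induce filtered homotopic maps.
\item Lee--Bar-Natan homology, Szab\'o homology, Heegaard Floer homology of branched double covers, and singular instanton homology give strong Khovanov--Floer theories.
\end{enumerate}
\end{MainThm}

Saltz factors $\K$ through Bar-Natan's cobordism category and checks the sphere, torus and four-tube relations. He then transports Bar-Natan's Reidemeister maps and follows the homotopies through each type of movie move. We need none of these steps. We take the functoriality of the Khovanov complex as known, as do \cite{BHL,Sal}, but we use only its statement.

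The idea is that a map $\varphi$ supported in a disk, from a tangle $T$ to a tangle $T'$, can be written as
\[
\varphi=p\circ\iota(v)\circ z^{-1}.
\]
Here $p$ and $z$ depend only on $T$, and $\iota(v)$ inserts an element $v$ of the complex of the closed diagram $\overline TT'$. If this diagram represents an unlink, its Khovanov homology lies in one degree, and each Khovanov class lifts to exactly one $v$. Existence of $v$ gives the Reidemeister maps, and uniqueness gives the movie moves.

The closest earlier argument is in \cite{BHL}, where a Reidemeister move is performed on a separate unlink and then attached by saddles. Reducing movie moves to unlinks by tangle duality is the method of Clark, Morrison and Walker \cite{CMW}, following \cite{Kh2,BN}. Lawson, Lipshitz and Sarkar use duality to lift functoriality to Khovanov spectra \cite{LLS}. Our observation is that Saltz's axioms support this duality, with no tangle invariant available, and that it makes the construction of \cite{BHL} unique at the chain level.

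\subsection{Scope}
We take ``conic'' in the sense in which it is used in \cite[\S5]{Sal}: the theory is a cube of resolutions, compatibly with its structure maps, and the K\"unneth equivalences serve as identifications. Definition~\ref{conic} spells this out. Some such reading is necessary, since Remark~\ref{bare} shows that the theorem is false if one asks only for an abstract mapping cone formula.

Parts (1) and (2) are proved in full. So is part (3) for the two combinatorial theories, which we show to be conic. For the two Floer theories we deduce part (3), as stated, from published results, using the trivial filtration. Section~7 of \cite{Sal} makes the finer assertion that their cube-filtered complexes are conic theories. We do not reprove that analytic assertion.

\subsection{Organization and conventions}
Section~\ref{s:diag} contains the topology and Section~\ref{s:ax} the axioms. Section~\ref{s:kh} compares a conic theory with the Khovanov complex. Parts (1) and (2) are proved in Section~\ref{s:main}, and part (3) in Sections~\ref{s:comb} and~\ref{s:floer}.

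Write $\F=\mathbb Z/2$. The ground ring $\Lambda$ is $\F$ or $\F[u]$; the second choice is needed only for Remark~\ref{rees}. Fix a Frobenius algebra $A=\Lambda[X]/(X^2+hX+t)$, with Khovanov's counit $\epsilon(1)=0$, $\epsilon(X)=1$. Cobordisms need not be orientable.

\section{Diagrams, tangles and movies}\label{s:diag}

\subsection{Movies}
A \emph{movie} is a sequence of planar isotopies, handle attachments (births, saddles and deaths) and Reidemeister moves. Each move of the last two kinds takes place in the interior of a specified disk.

Let $T$ be a tangle diagram in a disk. We draw the disk as a box with all endpoints on its top edge. Let $\overline T$ be the reflection of $T$ in that edge, with overstrands remaining overstrands. Juxtaposition denotes stacking from top to bottom. If $T'$ has the same endpoints as $T$, then $\overline TT'$ is a link diagram.

\begin{Def}
A movie from $T$ to $T'$ in the interior of a disk is \emph{small} if its surface is orientable and $\overline TT'$ represents an unlink.
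\end{Def}

Reidemeister moves are small, and so are both sides of each of the fifteen Carter--Saito movie moves, in all their variants. Indeed, the surfaces are unions of disks. Number the movie moves as in \cite[\S8]{BN}. For Reidemeister moves and moves 1--10, $T$ and $T'$ are isotopic trivial tangles. For moves 11--13, $\overline TT'$ has at most one crossing. For moves 14 and 15, it consists of one embedded circle lying over another. The theorem of Carter and Saito therefore has the following form.

\begin{Thm}[\cite{CS}; see also {\cite[\S2]{BHL}}]\label{cs}
Every link cobordism is isotopic to one presented by a movie. Movies of cobordisms that are isotopic rel boundary are connected by the following operations:
\begin{enumerate}[label=(\alph*)]
\item composing planar isotopies, deforming them rel endpoints, and carrying a handle attachment or Reidemeister move along a planar isotopy;
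\item exchanging two moves in disjoint disks;
\item replacing a small movie by another in the same disk that presents an isotopic surface.
\end{enumerate}
\end{Thm}

\subsection{Bending a tangle}
Stack three boxes $B_3,B_2,B_1$ from top to bottom, and call their union $Q$. Let $T$ be a tangle in $B_1$. Write $T_\downarrow$ for the tangle in $Q$ obtained by extending its ends vertically. Write $T_\uparrow$ for a copy of $T$ in $B_3$, with $B_2\cup B_1$ empty. The next lemma is the standard duality for tangles.

\begin{Lem}\label{bend}
There are movies
\[
N\colon\emptyset\to\overline TT\ \text{ in }B_2\cup B_1,
\qquad
P\colon T\overline T\to(\text{vertical strands})\ \text{ in }B_3\cup B_2,
\]
such that the surface of $N$ is homeomorphic to $T\times[0,1]$, and the composite
\[
T_\uparrow\xrightarrow{\ N\ }T\overline TT\xrightarrow{\ P\ }T_\downarrow
\]
is isotopic to the trace of sliding $T$ down. They consist of planar isotopies, handle attachments and, only if $T$ has crossings, Reidemeister~II moves.
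\end{Lem}

\begin{proof}
Slice $T$ as $t_m\cdots t_1$, where each $t_i$ has one cup, cap or crossing. Let $N$ create $\overline{t_1}t_1$, then create $\overline{t_2}t_2$ between $\overline{t_1}$ and $t_1$, and so on. The $i$th step is a birth, saddle or Reidemeister~II move, according as $t_i$ has a cup, cap or crossing. These steps sweep out $T\times[0,1]$.

Let $P$ remove $t_1\overline{t_1}$, then $t_2\overline{t_2}$, and so on. The $i$th step is respectively a saddle, death or Reidemeister~II move. After exchanging distant moves in $PN$, the $i$th step of $P$ directly follows the $i$th step of $N$. Together they form $t_i\to t_i\overline{t_i}t_i\to t_i$. This is a cancelling pair of handles or movie move~9, so it is isotopic to sliding $t_i$ down.
\end{proof}

\section{Strong Khovanov--Floer theories}\label{s:ax}

\subsection{Filtered complexes}
Consider modules $C=\bigoplus C^i$ with finitely many nonzero summands, and put $C^{\ge j}=\bigoplus_{i\ge j}C^i$. A map has \emph{order $\ge k$} if it takes each $C^i$ into the part of degree at least $i+k$. A \emph{filtered complex} is such a module with a differential $d$ of order $\ge0$.

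A \emph{morphism of degree $k$} is a chain map of order $\ge k$, modulo maps $dH+Hd$ with $H$ of order $\ge k-1$. Homotopies must be allowed this extra unit, as one sees already from the Reidemeister~I move in Khovanov's complex. Equations between morphisms are thus filtered homotopies.

\subsection{The axioms}
Saltz's complexes depend on auxiliary data through a transitive system of homotopy equivalences. We choose one complex from each system and transport all maps to it. His remaining axioms can be grouped as follows.

\begin{Def}[{\cite[\S3.3]{Sal}}]\label{strong}
A \emph{strong Khovanov--Floer theory} assigns a filtered complex $\K(D)$ to each link diagram, with the following structure.
\begin{enumerate}[label=(S\arabic*)]
\item Planar isotopies induce invertible morphisms, and handle attachments induce morphisms. These respect operations (a) and (b) of Theorem~\ref{cs}, and the cancellation of handles.
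\item For disjoint, possibly nested, diagrams there are invertible K\"unneth morphisms $\mu\colon\K(D)\otimes\K(D')\to\K(D\sqcup D')$. They are natural for isotopies and for handle attachments on either factor.
\item On crossingless diagrams, $\K$ and these morphisms are homotopy equivalent to the TQFT of $A$. In particular $\K(\emptyset)\simeq\Lambda$.
\end{enumerate}
\end{Def}

If $D$ has $c$ crossings and $I\in\{0,1\}^c$, write $D(I)$ for the corresponding resolution and $|I|$ for the sum of the entries.

\begin{Def}\label{conic}
The theory is \emph{conic} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item $\K(D)=\bigoplus_I\K(D(I))$, filtered by $|I|$. The entry of the differential from $I$ to $J$ vanishes unless $I\le J$. It is the differential of $\K(D(I))$ when $I=J$, and the saddle map along each edge of the cube.
\item The isotopy, handle and K\"unneth morphisms have degree zero. They have representatives whose entries vanish unless $I\le J$, and whose diagonal entries are the corresponding maps for the resolutions.
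\item The K\"unneth morphisms are unital, associative and symmetric.
\end{enumerate}
\end{Def}

\begin{Rem}\label{bare}
The formula $\K(D)\simeq\cone(\K(D_0)\to\K(D_1))$ at each crossing, with no compatibility imposed, does not imply invariance. Take $A=\F[X]/(X^2)$. Define the \emph{excess} of a resolution to be its number of circles minus the number of connected components of the projection of $D$. It is nonnegative. Let $\K(D)$ be the part of the Khovanov chain group of excess zero, with zero differential, no grading and the trivial filtration. Define handle maps by projecting Khovanov's.

Only a saddle that preserves the number of components of the projection changes the excess, and it does so by $\pm1$. Two saddles with excesses $0\to1\to0$ split a circle and merge the halves, which gives zero. So the intermediate projection in a composite of two handle maps can be omitted, and $\K$ is a strong theory.

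If neither resolution of a crossing increases the number of components of the projection, then the saddle map vanishes and $\K(D)=\K(D_0)\oplus\K(D_1)$. Otherwise one $\K(D_i)$ equals $\K(D)$, the other has twice its dimension, and the saddle map has full rank. The cone formula holds in both cases. Yet $\K$ has dimension $2$ on a round circle and dimension $6$ on an unknot diagram with the projection of the trefoil.
\end{Rem}

\section{Comparison with the Khovanov complex}\label{s:kh}

Let $\CKh(D)$ be the Khovanov complex defined by $A$, graded by $|I|$. For oriented $D$, let $n_-(D)$ be the number of negative crossings.

\begin{Thm}[Bar-Natan \cite{BN}; see \cite{Kh3} for general $A$]\label{bn}
Movies induce homogeneous chain maps $\CKh(M)$, compatibly with composition and disjoint union. For isotopies and handle attachments these are the TQFT maps on each resolution. Movies of isotopic cobordisms induce homotopic maps. An oriented movie from $D$ to $D'$ induces a map of degree $n_-(D')-n_-(D)$.
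\end{Thm}

The sign ambiguity disappears in characteristic two. Nonorientable cobordisms are covered because the maps do not depend on orientations and the theorem is proved locally; see also \cite{LS}. In particular, if $W$ represents an unlink, then $\CKh(W)$ has homology only in degree $n_-(W)$.

Call a filtered complex \emph{minimal} if its differential has order $\ge1$. Write $d=d_1+d_2+\cdots$, where $d_j$ raises degree by $j$, and call $(C,d_1)$ the \emph{leading complex}. A morphism $f=f_k+f_{k+1}+\cdots$ of degree $k$ between minimal complexes has a \emph{leading term} $f_k$. This is a chain map of leading complexes, well defined up to homotopy and compatible with composition.

\begin{Lem}\label{min}
In a conic theory we may take each $\K(D)$ to be minimal, with leading complex $\CKh(D)$. The isotopy, handle and K\"unneth morphisms then have Khovanov's maps as leading terms.
\end{Lem}

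\begin{proof}
By (S3), each $\K(D(I))$ deformation retracts onto $\CKh(D(I))$, which has zero differential. Let $i$, $\pi$ and $\eta$ be the sums over $I$ of the inclusions, projections and homotopies. Let $\delta$ be the off-diagonal part of the differential of $\K(D)$, which has order $\ge1$.

By the homological perturbation lemma \cite{Cr}, $\K(D)$ is filtered homotopy equivalent to $\bigoplus_I\CKh(D(I))$ with differential $\sum_{j\ge0}\pi\delta(\eta\delta)^ji$. The equivalences differ from $i$ and $\pi$ by terms of order $\ge1$. Hence the new $d_1$ is induced by the edges of the cube, and the leading term of each structure map is induced by its diagonal entries. These are the TQFT maps by (C1), (C2) and (S3).
\end{proof}

\begin{Lem}\label{alg}
Let $C$ and $C'$ be minimal complexes.
\begin{enumerate}[label=(\alph*)]
\item A morphism $f\colon C\to C'$ whose leading term is a homotopy equivalence is invertible.
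\item If $(C,d_1)$ has homology only in degree $k$, then taking leading terms is a bijection from degree $k$ morphisms $\Lambda\to C$ to $H^k(C,d_1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Shift so that $f$ has degree zero, and form $\cone(f)$ with $C^i$ placed in degree $i-1$. This complex is minimal, and its leading complex has a contraction $s$ of degree $-1$. Thus $ds+sd=1+R$, where $R$ has order $\ge1$ and commutes with $d$. Since $R$ is nilpotent, $s(1+R)^{-1}$ is a contraction of $\cone(f)$ of order $\ge-1$. Its entry $C'\to C$ is a chain map $g$ of order $\ge0$. Its diagonal entries are homotopies of order $\ge-1$ from $gf$ and $fg$ to the identities.

(b) For $j>k$, every cycle $x\in C^{\ge j}$ bounds an element of $C^{\ge j-1}$. Indeed, its degree $j$ part is $d_1y$ for some $y\in C^{j-1}$, so $x+dy\in C^{\ge j+1}$, and we repeat.

If $x\in C^k$ and $d_1x=0$, then $dx\in C^{\ge k+2}$. So $dx=dy$ with $y\in C^{\ge k+1}$, and $x+y$ is a cycle with leading term $x$. This proves surjectivity. If a cycle $x\in C^{\ge k}$ has leading term $d_1y$ with $y\in C^{k-1}$, then $x+dy\in C^{\ge k+1}$. So $x$ bounds an element of $C^{\ge k-1}$, which proves injectivity.
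\end{proof}

\section{Local maps and functoriality}\label{s:main}

Fix a conic theory, in the form given by Lemma~\ref{min}. We will not use the handle cancellation axiom.

\subsection{Local maps}
Let $T$ and $T'$ be tangles with the same endpoints in a disk $B$. A \emph{family} $\varphi\colon T\to T'$ consists of morphisms
\[
\varphi_E\colon\K(E\cup T)\to\K(E\cup T')
\]
of a fixed degree, one for each way $E$ of completing the diagram outside $B$. Isotopies and handle attachments in the interior of $B$ define families. So does the \emph{insertion}
\[
\iota(v)=\mu\circ(1\otimes v)\colon T\to T\sqcup W,
\]
where $W$ is a closed diagram in the interior of $B$, disjoint from $T$, and $v\colon\Lambda\to\K(W)$ is a morphism. Call these three kinds of family \emph{basic}.

\begin{Def}
The \emph{local maps} in $B$ form the smallest class of families that contains the basic ones, is closed under composition, and contains $\varphi^{-1}$ whenever it contains $\varphi$ and every $\varphi_E$ is invertible.
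\end{Def}

A local map in $B$ restricts to a local map in any larger disk.

\begin{Lem}\label{local}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Local maps in disks with disjoint interiors commute.
\item A local map $\varphi$ out of the empty tangle equals $\iota(\varphi_\emptyset)$.
\item An ambient planar isotopy taking $B$ to $B'$ conjugates local maps in $B$ to local maps in $B'$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (b) we prove more generally that $\varphi_E\circ\mu=\mu\circ(1\otimes\varphi_\emptyset)$ whenever the tangles have no endpoints. This assertion, like (a) and (c), is preserved by composition and inversion. So it suffices to consider basic families.

Assertions (a) and (c) for isotopies and handles are (S1). The remaining assertions that involve an isotopy or a handle are the naturality in (S2), together with the definition of $\iota$. Finally, (a) for two insertions and the formula for (b) for one insertion are the symmetry and associativity in (C3).
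\end{proof}

\subsection{Reidemeister maps and invariance}
A \emph{lift} of a movie $M$ in $B$ is a local map in $B$ that has the same degree as $\CKh(M)$, and has leading term $\CKh(M)$ for every $E$. Isotopies and handle attachments have lifts by Lemma~\ref{min}. A composite of lifts is a lift of the composite movie.

\begin{Prop}\label{key}
Every small movie has exactly one lift.
\end{Prop}

\begin{proof}
Let $M\colon T\to T'$ be a small movie in $B$. We apply Lemma~\ref{bend} with $M$ taking place in $B_1$. Assume for now that $N$ and $P$ have lifts $n$ and $p$, and put $z=pn$. By Lemma~\ref{bend} and Theorem~\ref{bn}, the leading term $\CKh(PN)$ is a homotopy equivalence. So $z$ is invertible by Lemma~\ref{alg}(a), and $z^{-1}$ is a local map in $Q$.

The movie $MN$ is an orientable cobordism from $\emptyset$ to the unlink diagram $W=\overline TT'$. Orient it. Then $\CKh(MN)$ has degree $n_-(W)$, the only degree in which $\CKh(W)$ has homology. By Lemma~\ref{alg}(b), exactly one morphism $v\colon\Lambda\to\K(W)$ of this degree has leading term $\CKh(MN)$.

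\emph{Uniqueness.} Let $\varphi$ be a lift of $M$, and fix $E$. Take $B_1=B$, and let $B_3\cup B_2$ be a collar on its top edge, thin enough that $E$ is vertical there. The map $\varphi n$ is a local map out of the empty tangle in $B_2\cup B_1$. Its value on the empty diagram has leading term $\CKh(MN)$, so that value is $v$. Parts (a) and (b) of Lemma~\ref{local} give
\[
\varphi z=\varphi pn=p\varphi n=p\,\iota(v).
\]
Therefore
\begin{equation}\label{formula}
\varphi=p\circ\iota(v)\circ z^{-1},
\end{equation}
and the right side does not depend on $\varphi$.

\emph{Existence.} Take $B_1$ slightly smaller than $B$, so that $Q$ fits inside $B$. The right side of \eqref{formula} is then a local map in $B$. Its leading term is
\[
\CKh(PMN)\CKh(PN)^{-1}\simeq\CKh(MPN)\CKh(PN)^{-1}\simeq\CKh(M),
\]
because $M$ and $P$ take place in different boxes.

It remains to supply $n$ and $p$. If $T$ is crossingless, then $N$ and $P$ consist of isotopies and handle attachments, so they have lifts. The proposition therefore holds for the Reidemeister~II move that creates two crossings. Its lift is invertible by Lemma~\ref{alg}(a), and the inverse lifts the opposite move. By Lemma~\ref{bend}, $N$ and $P$ now have lifts for every $T$.
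\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
A Reidemeister move is small, so it has a lift. The leading term of this lift is a homotopy equivalence, so the lift is invertible by Lemma~\ref{alg}(a).
\end{proof}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Assign to each Reidemeister move its lift, and to each isotopy or handle attachment its given morphism. Define $\K(M)$ by composition. We check the three operations of Theorem~\ref{cs}.

For isotopies and handles, operation (a) is part of (S1). By Lemma~\ref{local}(c) and Theorem~\ref{bn}, conjugating the lift of a Reidemeister move by a planar isotopy gives a lift of the transported move. By Proposition~\ref{key}, this is the morphism assigned to that move.

Operation (b) is Lemma~\ref{local}(a).

In operation (c), the two movies induce local maps in the same disk. These have the same leading term by Theorem~\ref{bn}. So they are lifts of the same small movie, and they agree by Proposition~\ref{key}.
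\end{proof}

\begin{Rem}\label{rees}
A theory may carry a second filtration extending the quantum filtration on crossingless diagrams, as the Lee--Bar-Natan theory does. Its Rees complexes form a graded theory over $\Lambda=\F[u]$. All the choices in Lemmas~\ref{min} and~\ref{alg} can be made homogeneous, so our maps and homotopies respect the second filtration too.

One may also assume the relations in (S1), (S2) and (C3) only up to unfiltered homotopy. Lemma~\ref{local} then holds in that sense, Lemma~\ref{alg} is unaffected, and the same proof gives part (2) up to unfiltered homotopy.
\end{Rem}

\section{Combinatorial link homologies as strong theories}\label{s:comb}

\subsection{Lee--Bar-Natan homology}
Take $\K=\CKh$ with $A=\F[X]/(X^2+X)$. To record the quantum filtration, use $A=\F[u][X]/(X^2+uX)$ instead. All structure maps are given by the TQFT on each resolution, so (S1)--(S3) and (C1)--(C3) follow from the TQFT axioms.

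\subsection{Szab\'o homology}
Here $A=\F[X]/(X^2)$. A \emph{decoration} $\mathbf t$ of $D$ orients the surgery arc at each crossing. Szab\'o defines a differential $d_{\mathbf t}$ on the Khovanov chain group, giving a complex $\CSz(D,\mathbf t)$. We use two facts from \cite[\S\S2, 5, 6]{Sz}.
\begin{enumerate}[label=(\roman*)]
\item The differential is a sum of maps indexed by pairs $I<J$, and the edges carry Khovanov's maps. Each map is the identity on circles that meet none of the arcs where $I$ and $J$ differ. On the other circles it depends only on the configuration they form with those arcs, up to orientation-preserving diffeomorphism of $S^2$. It vanishes if that configuration is disconnected.
\item If $\mathbf t$ and $\mathbf t'$ differ only at $c$, then $d_{\mathbf t'}=d_{\mathbf t}+H_cd_{\mathbf t}+d_{\mathbf t}H_c$. Here $H_c$ is a sum over the edges in direction $c$. On the circles involved, it sends $X\otimes X\mapsto X$ for a merge and $1\mapsto1\otimes1$ for a split, and it kills the other generators.
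\end{enumerate}
The structure maps below are those of \cite{BHL,Sal}.

\begin{Prop}
$\CSz$ is a conic strong Khovanov--Floer theory. In particular, it is a functorial link invariant.
\end{Prop}

\begin{proof}
\emph{Decorations.} Since $H_c$ raises the coordinate $c$, we have $H_c^2=H_cd_{\mathbf t}H_c=0$. By (ii), $1+H_c$ is an involution intertwining $d_{\mathbf t}$ and $d_{\mathbf t'}$. These isomorphisms form a transitive system provided $H_aH_b=H_bH_a$. That is clear at a resolution where the two arcs meet no common circle. Otherwise there are three cases. Two merges give $X^{\otimes3}\mapsto X$ in either order, and two splits give $1\mapsto1^{\otimes3}$. A merge and a split give zero in either order, since each produces labels that the other kills.

\emph{Isotopies, disjoint unions, births and deaths.} By (i), isotopies induce the evident isomorphisms, and the usual identification $\CSz(D\sqcup D')=\CSz(D)\otimes\CSz(D')$ respects differentials. Assign the unit and counit on the relevant tensor factor to births and deaths. All these maps commute with the $H_c$.

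\emph{Saddles.} Given a saddle on $D$, form a diagram $D^+$ with an extra crossing whose resolutions are the two ends of the saddle. The saddle map is the part of the differential of $D^+$ from the $0$-face to the $1$-face. It is a chain map because $d^2=0$, and it commutes with the $H_c$ at the old crossings. By (ii), reversing the new arc changes it by a homotopy of order $\ge0$.

For two disjoint saddles, add two crossings. The entry of $d^2=0$ from the face $00$ to the face $11$ says that the saddle maps commute up to a homotopy of order $\ge0$. Applying (i) to $D^+$ and to $D^+\sqcup D'$ shows that saddle maps are natural for isotopies and disjoint unions. In particular they commute with distant births and deaths.

Conditions (S3) and (C1)--(C3) are immediate from these definitions. Only handle cancellation remains. It follows from Theorem~\ref{main}(2), whose proof did not use it.
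\end{proof}

\section{Symplectic and gauge-theoretic theories}\label{s:floer}

Write $\Sigma(-L)$ for the double cover of $S^3$ branched along the mirror of $L$. The following proposition translates known theorems into Definition~\ref{strong}, and completes part (3) of Theorem~\ref{main}.

\begin{Prop}
With zero differential and the trivial filtration, $I^\sharp(L;\F)$ and $\HF(\Sigma(-L)\#S^1\times S^2;\F)$ are strong Khovanov--Floer theories for $A=\F[X]/(X^2)$.
\end{Prop}

\begin{proof}
Let $V$ be a functor from links and isotopy classes of cobordisms to $\F$-vector spaces, with two properties:
\begin{enumerate}[label=(\roman*)]
\item there are isomorphisms $V(L)\otimes V(L')\cong V(L\sqcup L')$, natural for split cobordisms;
\item on planar unlinks, $V$ is the TQFT of $A$.
\end{enumerate}
Then (S1) holds because each of its relations is an isotopy of surfaces. Disjoint diagrams, and disjoint movies of them, are split by a vertical translation, so (i) gives (S2). Property (ii) is (S3).

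For $I^\sharp$, functoriality, (i) and (ii) are \cite[\S4.3, Corollary~5.9 and \S8]{KM}.

For $\HF$, add a fixed distant unknot $U$ to every link. Fix the branched cover of a small ball meeting $U$ in an arc, together with a basepoint in it. A link cobordism then lifts to a four-dimensional cobordism with a path of basepoints, and $\HF$ is a functor on these \cite{Ze}.

The cover of $L\sqcup L'\sqcup U$ is the connected sum of the covers of $L\sqcup U$ and $L'\sqcup U$. The one-handle cobordism with a trivalent graph induces a K\"unneth isomorphism \cite[Proposition~5.2]{HMZ}. Performing a split cobordism before or after this one gives diffeomorphic graph cobordisms, so the composition law of \cite{Ze} gives (i). Property (ii) for saddles is \cite[\S6]{OS}. Births and deaths lift to one- and three-handles, whose maps are by definition the unit and counit.
\end{proof}

This proposition says nothing about the cube filtrations of the two Floer theories. For those, see \cite[\S7]{Sal}, and for filtered cobordism maps in the instanton case, see \cite{ISST}.

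\end{document}
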